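# The fractional Gagliardo–Nirenberg inequality with BMO: the endpoint, dimension-free constants and arbitrary convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Schaftingen bounded the $\dot W^{s,p}$ seminorm by the BMO seminorm and $\|\nabla f\|_{L^{sp}}$, for $sp>1$, on convex domains satisfying a density condition. We prove an exponential level-set inequality that implies this result and remains true at $sp=1$ for functions of bounded variation. It holds on every convex domain, with constants independent of the domain. On $\mathbb R^d$ it holds with $\dot B^0_{\infty,\infty}$ in place of BMO and with dimension-free constants. We also determine the best dimension-free constant in the interpolation inequality up to a factor $C^p$.

## 1. Introduction

Let $\Omega\subseteq\mathbb R^d$ be open and convex, let $f\in L^1_{\rm loc}(\Omega)$ be real-valued, and put $\Omega_r(x)=\Omega\cap B_r(x)$. We write
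$$
\delta f(x,y)=|f(x)-f(y)|,\qquad d\nu_q=\frac{dx\,dy}{|x-y|^{d+q}}\quad\text{on }\Omega\times\Omega,
$$
$$
\|f\|_{\rm BMO}=\sup_{x\in\Omega,\,r>0}\frac1{|\Omega_r(x)|^2}\iint_{\Omega_r(x)^2}\delta f .
$$
With $q=sp$, the integral $\int(\delta f)^p\,d\nu_q$ is the $p$-th power of the $\dot W^{s,p}$ seminorm. We measure the gradient by
$$
\mathcal E_q(f)=\int_{\mathbb S^{d-1}}\int_\Omega|\partial_\omega f|^q\,dx\,d\omega=K_{d,q}\int_\Omega|\nabla f|^q,\qquad K_{d,q}=\int_{\mathbb S^{d-1}}|\omega_1|^q\,d\omega .
$$
This is the normalisation of the Bourgain–Brezis–Mironescu formula. For $q=1$, derivatives may be finite measures, and their $L^1$ norms are total variations. The letter $C$ always denotes an absolute constant.

### Known results

The main theorem of Van Schaftingen [V] states that, for $1<q=sp<p$,
$$
\int(\delta f)^p\,d\nu_q\le \frac{C_{d,p}\,\varkappa(\Omega)^{q}}{(sp-1)(1-s)}\,\|f\|_{\rm BMO}^{p-q}\int_\Omega|\nabla f|^q. \tag{1}
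$$
Here $\varkappa(\Omega)=\sup\{|B_r|/|\Omega_r(x)|:x\in\Omega,\ r<\operatorname{diam}\Omega\}$. This quantity is large for thin domains and infinite for slabs and paraboloids.

On $\mathbb R^d$, Dao [D] replaced BMO by the larger space $\dot B^0_{\infty,\infty}$, again for $q>1$. Hu, Li, Yang and Yuan [HLYY] extended the BMO inequality on $\mathbb R^d$ to ball Banach function spaces, with the optimal order as $s\to1$. The constants in these works depend on $d$. The proofs use maximal functions, and the remark after Theorem 1.3 of [HLYY] points out that endpoint spaces need different tools.

At $q=1$, the left side of (1) cannot be bounded even by a multiple of $\|f\|_\infty^{p-1}\|\nabla f\|_1$ [BM]. Brezis, Van Schaftingen and Yung [BVY] proved a weak-type substitute involving $\|f\|_\infty$.

A related inequality of Nguyen [N] is
$$
\lambda^q\,\nu_q\{\delta f>\lambda\}\le C_{d,q}\int_{\mathbb R^d}|\nabla f|^q\qquad(\lambda>0,\ q>1). \tag{2}
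$$
It also fails at $q=1$ [N, BSVY]. Chen, Yang, Yuan and Zhang [CYYZ] recover it at $q=1$ under the stronger assumption that $f$ lies in the Hardy–Sobolev space.

### New results

Let $G$ be a standard Gaussian vector in $\mathbb R^d$, and set
$$
P_tf(x)=\mathbb E f(x+\sqrt t\,G),\qquad \|f\|_{\mathcal B}=\sup_{t>0}\sqrt t\,\|\nabla P_tf\|_\infty .
$$
This is the heat-semigroup form of the $\dot B^0_{\infty,\infty}$ seminorm. Lemma 5 shows that $\|f\|_{\mathcal B}\le12\|f\|_{\rm BMO}$ in every dimension.

Let $1\le q<\infty$, $\mathcal E_q(f)<\infty$ and $0<\beta<\infty$. We work in either of two settings.

* **(A)** $\Omega=\mathbb R^d$, $\ \beta\ge\|f\|_{\mathcal B}$, and $\alpha=\sqrt q$.
* **(B)** $\Omega$ is any open convex set, $\ \beta\ge d\,\|f\|_{\rm BMO}$, and $\alpha=q$.

**Theorem 1.** *In both settings, for every $q\geq 1$ and every $\lambda\ge340\beta$,*
$$
\lambda^q\,\nu_q\{\delta f>\lambda\}\le C^q\exp\Big(-\frac{\alpha\lambda}{24\beta}\Big)\,\mathcal E_q(f).
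$$

Thus (2) does hold at $q=1$, with exponential decay, once $\lambda$ exceeds a fixed multiple of the BMO seminorm. Such a threshold is necessary: for the indicator function of a ball in $\mathbb R^d$, $\nu_1\{\delta f>\lambda\}=\infty$ whenever $\lambda<1$.

**Theorem 2.** *In both settings the following hold.*

*(i) If $1<q<p<\infty$, then*
$$
\int(\delta f)^p\,d\nu_q\le C^p\Big(\frac1{q-1}+\frac1{p-q}+\Big(\frac p\alpha\Big)^{p-q}\Big)\beta^{p-q}\,\mathcal E_q(f).
$$

*(ii) If $1\le q\le p<\infty$, then*
$$
\int_{\{\delta f>340\beta\}}(\delta f)^p\,d\nu_q\le C^p\Big(\frac p\alpha\Big)^{p-q}\beta^{p-q}\,\mathcal E_q(f).
$$

*(iii) If $q=1\le p<\infty$, then*
$$
\Big\|\frac{f(x)-f(y)}{|x-y|^{(d+1)/p}}\Big\|_{L^{p,\infty}(\Omega\times\Omega)}\le Cp\,\beta^{1-1/p}\,\mathcal E_1(f)^{1/p}.
$$

**Theorem 3.** *For $1<q<p<\infty$, let $A_d(p,q)$ be the best constant $A$ in the inequality $\int(\delta f)^p\,d\nu_q\le A\|f\|_{\rm BMO}^{p-q}\mathcal E_q(f)$ on $\mathbb R^d$. Then*
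$$
C^{-p}\Psi\le\sup_dA_d(p,q)\le C^p\Psi,\qquad \Psi=\frac1{q-1}+\frac1{p-q}+\Big(\frac p{\sqrt q}\Big)^{p-q}.
$$
*Moreover, $A_d(p,q)\ge\frac1{4p}\big(\frac1{q-1}+\frac1{p-q}\big)$ for every $d$.*

These theorems improve (1) in three ways, all new to my knowledge.

1. **The endpoint $sp=1$.** By Theorem 2(ii), the strong inequality holds at $q=1$ once differences of size $O(\beta)$ are discarded. So small differences are the only cause of its failure. Theorem 2(iii) replaces $L^\infty$ in [BVY] by BMO, and by $\dot B^0_{\infty,\infty}$ on $\mathbb R^d$.
2. **The domain.** Theorem 2(i) in setting (B) gives (1) on every convex domain, without the factor $\varkappa(\Omega)^q$.
3. **The constants.** On $\mathbb R^d$ they are dimension-free, both for Dao's inequality and for the BMO seminorm over balls used in (1). For fixed $p$, Theorem 3 shows that $A_d(p,sp)$ is comparable to $1/((sp-1)(1-s))$, uniformly in $d$ and $s$.

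I do not know whether the factor $d$ in setting (B) can be removed.

### Standard facts used

* **Slicing.** $\int_\Omega|\partial_\omega f|^q$ is the integral, over lines parallel to $\omega$, of $\|u'\|_q^q$, where $u$ is the restriction of $f$ to the line. This includes BV [AFP, §3.11].
* **Banach's indicatrix formula.** Let $u$ have bounded variation on an open interval $J$. Let $L_a$ be the set of $\xi\in J$ such that $a$ lies in the closed interval with endpoints $u(\xi-)$ and $u(\xi+)$. Then $\int_{\mathbb R}\sum_{\xi\in L_a}W(\xi)\,da=\int_JW\,d|u'|$ for Borel $W\ge0$.
* **Maximal functions.** The one-sided Hardy–Littlewood operators $M^\pm$ have norm $r/(r-1)$ on $L^r(\mathbb R)$, $1<r<\infty$.
* **Gaussian inequalities** [L1]. If $\varphi$ is $\ell$-Lipschitz, then
$$
\mathbb E|\varphi(G)-\mathbb E\varphi(G)|\le\sqrt{\pi/2}\;\mathbb E|\nabla\varphi(G)|,\qquad 
\mathbb P(|\varphi(G)-\mathbb E\varphi(G)|>v)\le2e^{-v^2/(2\ell^2)}. \tag{3}
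$$
* **Martingales** [RY]. We use Doob's inequality. Also, a continuous martingale starting at $0$ with quadratic variation at most $V$ exceeds $v$ in modulus with probability at most $2e^{-v^2/(2V)}$.

## 2. A one-dimensional lemma

The maximal function of $u'$ need not be integrable when $u'$ is. We show that integrability is restored if one only counts scales at which $u$ drops on both sides of a point.

Let $J$ be an open interval, let $u:J\to\mathbb R$ be measurable, and let $\eta,r>0$. For $x\in J$ put $Z=\{y\in J:u(y)\le u(x)-\eta\}$. Call $x$ an *$(\eta,r)$-peak* of $u$ if

* (a) $Z\cap(x-r,x+r)$ has positive measure, and
* (b) $Z\cup(\mathbb R\setminus J)$ meets each of $(x-r,x)$ and $(x,x+r)$ in positive measure.

**Lemma 4.** *Let $1\le q<\infty$ and $\|u'\|_q<\infty$.*

*(i) There is $g\ge0$ with $\|g\|_q\le8\|u'\|_q$ such that, for $x$ outside a null set, $\eta/r\le g(x)$ whenever $x$ is an $(\eta,r)$-peak.*

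*(ii) Suppose that $J=\mathbb R$, $q\le2$ and $u$ is continuous. Put $m(x,r)=(u(x)-\max\{u(x-r),u(x+r)\})_+$. Then*
$$
\int_{\mathbb R}\int_0^\infty m(x,r)^q\,\frac{dr}{r^{1+q}}\,dx\le8^q\|u'\|_q^q .
$$

*Proof.* After a change on a null set, $u(x)=\min\{u(x-),u(x+)\}$ everywhere, so $u$ is lower semicontinuous. If $q>2$, condition (a) shows that $g=M^+|u'|+M^-|u'|$ works in (i).

Let $q\le2$. Let $\mathcal I_a$ be the family of bounded components $I\ne J$ of the open set $\{u>a\}$, and define
$$
g(x)=2\int_{\mathbb R}\sum_{I\in\mathcal I_a}\frac{\mathbf 1_I(x)}{|I|}\,da .
$$
Each $I\in\mathcal I_a$ has an endpoint $\xi\in J$. We have $\xi\in L_a$, because $u(\xi)\le a$ while the limit of $u$ at $\xi$ from inside $I$ is at least $a$. The mean over $I$ of a function $w\ge0$ is at most $M^+w(\xi)$ if $\xi$ is the left endpoint, and at most $M^-w(\xi)$ if it is the right endpoint. Hence
$$
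\int gw\le2\int_{\mathbb R}\sum_{\xi\in L_a}(M^+w+M^-w)(\xi)\,da=2\int_J(M^+w+M^-w)\,d|u'| .
$$
Take $w=1$ if $q=1$, and use duality with $L^{q/(q-1)}$ otherwise. This gives $\|g\|_q\le4q\|u'\|_q\le 8\|u'\|_q$.

Let $x$ be an $(\eta,r)$-peak and let $u(x)-\eta<a<u(x)$. The component of $\{u>a\}$ containing $x$ lies in $(x-r,x+r)$ by (b), and differs from $J$ by (a). Thus $g(x)\ge\eta/r$, which proves (i).

In (ii), the same argument gives
$$
m(x,r)\le\int_{\mathbb R}\sum_{I\in\mathcal I_a}\mathbf 1_I(x)\,\mathbf 1_{\{|I|\le2r\}}\,da .
$$
Therefore $m(x,r)/r\le g(x)$ and $\int_0^\infty m(x,r)r^{-2}\,dr\le g(x)$. So the inner integral in (ii) is at most $g(x)^q$. ∎

## 3. Proof of Theorem 1 in setting (B)

Take a Borel representative of $f$. Put $b=\beta/d$ and $\eta=\lambda/8$, so that $\eta\geq 6b$. Let $F(x,r)$ be the mean of $f$ over $\Omega_r(x)$, and let
$$
\theta(x,r)=d\,|\Omega_r(x)|/r^d .
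$$
By convexity, $\theta(x,r)$ is nonincreasing in $r$.

**Step 1: chaining.** If $\Omega_r(y)\subseteq\Omega_R(x)$, then $|F(y,r)-F(x,R)|\le b\,|\Omega_R(x)|/|\Omega_r(y)|$. Using concentric balls whose successive radii have ratio at most $e^{1/d}$, we get, as in [V],
$$
|F(x,r)-F(x,R)|\le eb\,(1+d\log(R/r))\qquad(r\le R). \tag{4}
$$
If $|x-y|\le R/d$, then $\Omega_R(x)$ and $\Omega_R(y)$ both lie in $\Omega_{(1+1/d)R}(x)\subseteq\Omega_{(1+2/d)R}(y)$. Hence $|F(x,R)-F(y,R)|\le(e+e^2)b$. For arbitrary $x,y\in\Omega$, cutting the segment $[x,y]$ into $d$ equal pieces gives
$$
|F(x,R)-F(y,R)|\le11\beta\qquad(R=|x-y|). \tag{5}
$$

At a Lebesgue point $x$, define
$$
\rho(x)=\inf\{r>0:|f(x)-F(x,r)|\ge2\eta\}\in(0,\infty].
$$
By continuity, $|f(x)-F(x,r)|\le2\eta$ for $r\le\rho(x)$, with equality at $r=\rho(x)$ if $\rho(x)<\infty$. From (4) and (5), for Lebesgue points $x,y$,
$$
\delta f(x,y)\le\frac\lambda2+17\beta+6\beta\log_+\frac{|x-y|}{\min\{\rho(x),\rho(y)\}} .
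$$
Since $17\beta\le\lambda/4$, the inequality $\delta f(x,y)>\lambda$ forces
$$|x-y|>e^{\lambda/(24\beta)}\min\{\rho(x),\rho(y)\}.$$

For $t\ge\rho(x)$, convexity shows that $\{\omega\in\mathbb S^{d-1}:x+t\omega\in\Omega\}$ has surface measure at most $\theta(x,\rho(x))$. By symmetry in $x,y$ and polar coordinates,
$$
\nu_q\{\delta f>\lambda\}\le\frac2q\,e^{-q\lambda/(24\beta)}\int_{\{\rho<\infty\}}\frac{\theta(x,\rho(x))}{\rho(x)^q}\,dx. \tag{6}
$$

**Step 2: peaks in many directions.** Fix $x$ with $r=\rho(x)<\infty$, and suppose that $f(x)-F(x,r)=2\eta$. On the set
$$E=\{y\in\Omega_r(x):f(y)>f(x)-\eta\}$$
we have $f-F(x,r)>\eta\ge6b$. Hence $|E|\le|\Omega_r(x)|/6$.

Let $S$ be the set of directions $\omega$ such that $x+t\omega\in E$ for almost every $t\in(0,r)$. Let $T$ be the set of directions such that $x+t\omega\in\Omega\setminus E$ for a set of $t\in(0,r)$ of positive measure. Polar coordinates give
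$$
|S|\le\tfrac16\theta(x,r),\qquad|T|\ge\tfrac56\theta(x,r).
$$
So $T\setminus(S\cup(-S))$ has measure at least $\theta(x,r)/2$. For each $\omega$ in this set, $x$ is an $(\eta,r)$-peak of the restriction of $f$ to $\Omega\cap(x+\mathbb R\omega)$. Indeed, (a) holds because $\omega\in T$, and (b) holds because $\pm\omega\notin S$. If instead $f(x)-F(x,r)=-2\eta$, the same conclusion holds for $-f$.

Let $\mathcal G$ be the measurable set of pairs $(x,\omega)$ such that $\rho(x)<\infty$ and $x$ is an $(\eta,\rho(x))$-peak of $f$ or of $-f$ along $x+\mathbb R\omega$. Applying Lemma 4(i) on almost every line gives
$$
\frac12\int_{\{\rho<\infty\}}\theta(x,\rho(x))\Big(\frac{\eta}{\rho(x)}\Big)^qdx\le\iint_{\mathcal G}\Big(\frac\eta{\rho(x)}\Big)^qdx\,d\omega\le2\cdot8^q\,\mathcal E_q(f).
$$
Together with (6), this yields
$$
\lambda^q\nu_q\{\delta f>\lambda\}\le8\cdot64^q\,e^{-q\lambda/(24\beta)}\,\mathcal E_q(f).\qquad∎
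$$

## 4. Proof of Theorem 1 in setting (A)

The use of the heat semigroup to obtain dimension-free inequalities with Besov norms goes back to Ledoux [L2].

Since $\|f(\cdot+h)-f\|_q\le|h|\,\|\nabla f\|_q$, the function $P_tf$ is well defined. Replacing $f$ by $P_\varepsilon f$ increases neither $\mathcal E_q(f)$ nor $\|f\|_{\mathcal B}$, and $P_\varepsilon f\to f$ almost everywhere. By Fatou's lemma, we may assume that $f$ is smooth and Lipschitz.

Let $d\mu=t^{-1-q/2}\,dx\,dt$ on $\mathbb R^d\times(0,\infty)$. By scaling, there is $\kappa=\kappa(d,q)$ such that
$$\int_0^\infty(2\pi t)^{-d/2}e^{-|h|^2/(2t)}\,t^{-1-q/2}\,dt=\kappa|h|^{-d-q}.$$
Hence, for Borel $\Phi\ge0$,
$$
\int\mathbb E\,\Phi\big(|f(x+\sqrt tG)-f(x)|\big)\,d\mu=\kappa\int\Phi(\delta f)\,d\nu_q . \tag{7}
$$
Integrating the kernel identity over $\{|h_1|>1\}$ gives $\kappa K_{d,q}=2\mathbb E|G_1|^q$. For $1\le q\le2$ we have $\frac12\le\mathbb E|G_1|^q\le1$, and so
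$$
\|\nabla f\|_q^q\le\kappa\,\mathcal E_q(f). \tag{8}
$$
In Steps 1–3 we assume $1\le q\le2$.

**Step 1: mean oscillations.** Let $O(x,t)=\mathbb E|f(x+\sqrt tG)-P_tf(x)|$. We claim that
$$
\|(O-4\beta)_+\|_{L^q(\mu)}\le C\|\nabla f\|_q. \tag{9}
$$
Put $t_k=2^{-k}t$ and $a_k(x,t)=P_{t-t_k}|\nabla P_{t_k}f|(x)$ for $k\geq0$. Then $a_k\ge a_0=|\nabla P_tf|$. For a Brownian motion $W$ starting at $x$,
$$
f(W_t)-P_tf(x)=\sum_{k\ge1}\big[P_{t_k}f(W_{t-t_k})-P_{2t_k}f(W_{t-2t_k})\big].
$$
Apply the first inequality in (3) to the $k$-th term, conditionally on $W_{t-2t_k}$. Since $\sqrt t\,a_0\le\beta$ and $\sqrt{\pi/2}\sum_{k\geq 1}2^{-k/2}<4$, we get
$$
O\le\sqrt{\frac\pi2}\sum_{k\ge1}2^{-k/2}\sqrt t\,a_k\le4\beta+\sqrt{\frac\pi2}\sum_{k\ge1}2^{-k/2}\sqrt t\,(a_k-a_0).
$$
The function $\psi(t)=\|\nabla P_tf\|_q^q$ is nonincreasing and at most $\|\nabla f\|_q^q$. Also $(a_k-a_0)^q\le a_k^q-a_0^q$ and $\int a_k^q\,dx\le\psi(t_k)$. Therefore
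$$
\|\sqrt t\,(a_k-a_0)\|_{L^q(\mu)}^q\le\int_0^\infty\big(\psi(2^{-k}t)-\psi(t)\big)\frac{dt}t\le k\log2\;\|\nabla f\|_q^q .
$$
Minkowski's inequality now proves (9).

**Step 2: point values.** Let $D(x,h)$ be the distance from $f(x)$ to the interval with endpoints $f(x-h)$ and $f(x+h)$. Apply Lemma 4(ii) to $f$ and $-f$ on the lines parallel to a vector $h$. This gives
$$
\int_{\mathbb R^d}\int_0^\infty D(x,rh)^q\frac{dr}{r^{1+q}}\,dx\le2\cdot8^q\,\|h\cdot\nabla f\|_q^q .
$$
Take $h=G$ and $t=r^2$. By Jensen's inequality and $\mathbb E|G_1|^q\le1$,
$$\|\mathbb E D(x,\sqrt tG)\|_{L^q(\mu)}\le C\|\nabla f\|_q.$$
For every $h$,
$$
|f(x)-P_tf(x)|\le D(x,h)+|f(x+h)-P_tf(x)|+|f(x-h)-P_tf(x)| .
$$
Averaging over $h=\sqrt tG$ gives $|f(x)-P_tf(x)|\le\mathbb ED(x,\sqrt tG)+2O(x,t)$. With (9), we obtain
$$
\|(|f-P_tf|-8\beta)_+\|_{L^q(\mu)}\le C\|\nabla f\|_q. \tag{10}
$$

**Step 3: differences.** We claim that, for all $t,v>0$,
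$$
\int\mathbb P\big(|f(x+\sqrt tG)-f(x)|>2v+\beta\big)\,dx\le\sum_{k\ge1}4e^{1-k/2}\,\big|\{|f-P_{kt}f|>v\}\big|. \tag{11}
$$
Let $k(x)$ be the least integer $k\ge1$ with $|f(x)-P_{kt}f(x)|>v$, or $\infty$ if there is none. Under $dx\otimes\mathbb P$, the distribution of $(x,y)=(x,x+\sqrt tG)$ is symmetric. So, at the cost of a factor 2, we need only count pairs with $k(x)\le k(y)$.

If $k(x)=k(y)=\infty$, then $\delta f(x,y)\le2v+\beta|x-y|/\sqrt{kt}$ for every $k$. Such pairs do not contribute.

Suppose that $3\le k=k(x)\le k(y)$ with $k$ finite, and put $u=P_{(k-2)t}f$. Then $|f(y)-u(y)|\le v$ and $|f(x)-P_tu(x)|\le v$. Thus $\delta f(x,y)>2v+\beta$ implies
$$|u(x+\sqrt tG)-P_tu(x)|>\beta.$$
The map $G\mapsto u(x+\sqrt tG)$ is $\beta/\sqrt{k-2}$-Lipschitz and has mean $P_tu(x)$. By (3), this event has probability at most $2e^{1-k/2}$. For $k=1,2$ that bound is trivial. Summing over the sets $\{k(x)=k\}$ proves (11).

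In (11), put $v=8\beta+w$ and integrate against $qw^{q-1}\,dw\;t^{-1-q/2}\,dt$ over $w,t>0$. The substitution $t'=kt$ in the $k$-th term produces a factor $k^{q/2}\le k$, and $\sum_k ke^{-k/2}<\infty$. By (7), (10) and (8),
$$
\int(\delta f-17\beta)_+^q\,d\nu_q\le C\,\mathcal E_q(f)\qquad(1\le q\le2). \tag{12}
$$

**Step 4: all exponents.** We claim that, for every $q\ge1$,
$$
\int(\delta f-v)_+\,d\nu_q\le C\,v^{1-q}\,\mathcal E_q(f)\qquad(v\ge34\beta). \tag{13}
$$
For $q\le2$ this follows from (12), because $(\delta f-v)_+\le(2/v)^{q-1}(\delta f-17\beta)_+^q$.

For $q>2$ we use the following standard estimate. It holds on every convex $\Omega$, for every $q>1$ and every convex $\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$:
$$
\int\Phi(\delta f)\,d\nu_q\le\mathcal E_q(f)\int_0^\infty\frac{\Phi(w)}{w^{1+q}}\,dw. \tag{14}
$$
Indeed, Jensen's inequality along segments gives
$$\int_{\Omega\cap(\Omega-r\omega)}\Phi(|f(x+r\omega)-f(x)|)\,dx\le\int_\Omega\Phi(r|\partial_\omega f|)\,dx,$$
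and one integrates against $r^{-1-q}\,dr\,d\omega$. For $\Phi(w)=(w-v)_+$, the last integral in (14) equals $v^{1-q}/(q(q-1))$. This proves (13).

**Step 5: exponential decay.** This step is a stopping-time argument in the spirit of John–Nirenberg and Chang–Wilson–Wolff. Fix $v\geq34\beta$ and put $L=v/(\beta\sqrt q)$. Define
$$
H(x,t)=f(x+\sqrt tG)-P_tf(x),\qquad Q(t)=\int\mathbb E(|H(x,t)|-v)_+\,dx .
$$
For a Brownian motion $W$ starting at $x$, the process
$$Y_\sigma=P_{t-\sigma}f(W_\sigma)-P_tf(x),\qquad0\le\sigma\le t,$$
is a continuous martingale with $d\langle Y\rangle_\sigma\le\beta^2(t-\sigma)^{-1}d\sigma$. At time $\sigma_0=(1-e^{-L})t$ we therefore have $\langle Y\rangle_{\sigma_0}\le\beta^2L$.

Let $\tau$ be the first time at which $|Y|=2v$. Doob's inequality for the submartingale $(|Y|-v)_+$ gives $\mathbb P(\tau\le\sigma_0)\le v^{-1}\mathbb E(|Y_t|-v)_+$. Applying the exponential martingale inequality after time $\tau$, conditionally on the past, we get
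$$
\int\mathbb P(|Y_{\sigma_0}|>3v)\,dx\le\frac2v\,e^{-v^2/(2\beta^2L)}\,Q(t).
$$
By the Markov property and the invariance of Lebesgue measure,
$$
\int\mathbb P(|Y_t-Y_{\sigma_0}|>2v)\,dx=\int\mathbb P(|H(x,e^{-L}t)|>2v)\,dx\le\frac1v\,Q(e^{-L}t).
$$
Add these two bounds and integrate against $t^{-1-q/2}\,dt$. The second term gains a factor $e^{-qL/2}$ by scaling. Since $qL/2=v^2/(2\beta^2L)=\sqrt q\,v/(2\beta)$,
$$
\int\mathbb P(|H|>5v)\,d\mu\le\frac3v\,e^{-\sqrt q\,v/(2\beta)}\int\mathbb E(|H|-v)_+\,d\mu. \tag{15}
$$

Let $H'$ be defined like $H$, with an independent copy of $G$. By translation invariance and (7),
$$\int\mathbb E\,\Phi(|H-H'|)\,d\mu=2^{q/2}\kappa\int\Phi(\delta f)\,d\nu_q.$$
Moreover, $\mathbb P(|H-H'|>10v)\le2\mathbb P(|H|>5v)$. Since $\mathbb EH'=0$, Jensen's inequality gives $\mathbb E(|H|-v)_+\le\mathbb E(|H-H'|-v)_+$. Hence (15) yields
$$
\nu_q\{\delta f>10v\}\le\frac6v\,e^{-\sqrt q\,v/(2\beta)}\int(\delta f-v)_+\,d\nu_q .
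$$
Take $v=\lambda/10$ and apply (13). This completes the proof of Theorem 1. ∎

### Comparison with BMO

Slavin and Zatitskii [SZ] proved dimension-free estimates for semigroup BMO, but their passage to BMO over balls costs a factor depending on $d$. For the weaker seminorm $\|\cdot\|_{\mathcal B}$ there is no such loss.

**Lemma 5.** *On $\mathbb R^d$, $\ \|f\|_{\mathcal B}\le12\|f\|_{\rm BMO}$.*

*Proof.* Let $b=\|f\|_{\rm BMO}$, and let $F(x,r)$ be the mean of $f$ over $B_r(x)$. Let $a$ be the volume of the unit ball of $\mathbb R^{d-1}$ divided by that of $\mathbb R^d$. Then
$$|B_r(x)\setminus B_r(x+h)|\le a|h|\,|B_r|/r.$$
If $|h|\le r/(2a)$, the two balls share at least half their volume. Comparing both means with the mean over the intersection gives $|F(x+h,r)-F(x,r)|\le4b$. Subdividing a general $h$, we get
$$
|F(x+h,r)-F(x,r)|\le4b\,(1+2a|h|/r).
$$

The standard Gaussian density is radially decreasing, so it equals $\mathbb E[\mathbf 1_{B_R}/|B_R|]$ for some random radius $R$. Integrating over a hyperplane through $0$ gives $a\,\mathbb E[1/R]=(2\pi)^{-1/2}$. Since $P_tf(x)=\mathbb EF(x,\sqrt tR)$,
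$$
|P_tf(x+h)-P_tf(x)|\le4b\,(1+|h|/\sqrt t).
$$
Finally, Gaussian integration by parts gives
$$
\partial_1P_{2t}f(x)=t^{-1/2}\,\mathbb E\Big[G_1\Big(P_tf(x+\sqrt tG)-P_tf\big(x+\sqrt t(G-G_1e_1)\big)\Big)\Big],
$$
where the subtracted term contributes nothing because it is independent of $G_1$. The modulus of this expression is at most $4bt^{-1/2}\,\mathbb E(|G_1|+G_1^2)\le8bt^{-1/2}$. The same bound holds in every direction, and $8\sqrt2<12$. ∎

## 5. Proof of Theorem 2

Put $\Lambda=340\beta$ and $N(\lambda)=\nu_q\{\delta f>\lambda\}$.

**(ii)** We have $\alpha\ge1$ and $w^{p-q}e^{-\alpha w/48}\le(48p/\alpha)^{p-q}$ for $w>0$. So Theorem 1 gives, for $\lambda\ge\Lambda$,
$$
\lambda^pN(\lambda)\le C^q\,(48p\beta/\alpha)^{p-q}\,e^{-\lambda/(48\beta)}\,\mathcal E_q(f).
$$
Insert this bound into
$$\int_{\{\delta f>\Lambda\}}(\delta f)^p\,d\nu_q=\Lambda^pN(\Lambda)+p\int_\Lambda^\infty\lambda^{p-1}N(\lambda)\,d\lambda.$$

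**(i)** Apply (14) to the convex function equal to $w^p$ on $[0,\Lambda]$ and to $\Lambda^p+p\Lambda^{p-1}(w-\Lambda)$ beyond. This gives
$$
\int_{\{\delta f\le\Lambda\}}(\delta f)^p\,d\nu_q\le\Big(\frac1{p-q}+\frac p{q-1}\Big)\Lambda^{p-q}\,\mathcal E_q(f).
$$
Adding (ii) proves (i).

**(iii)** We need the inequality of [BVY] on convex domains, with an explicit constant:
$$
\big|\{(x,y)\in\Omega^2:\delta f>\tau|x-y|^{d+1}\}\big|\le\frac{3e}{d\tau}\,\mathcal E_1(f)\qquad(\tau>0). \tag{16}
$$
We recall their covering argument. Let $u$ be the restriction of $f$ to a line, with $\|u'\|_1<\infty$. Consider the intervals $[a,a+r]$ in its domain with $|u'|([a,a+r])>\tau r^{d+1}$. Their lengths are bounded. Vitali's selection gives disjoint intervals $J_i$ of this family such that each member $[a,a+r]$ meets some $J_i$ with $r\le(1+1/d)|J_i|$. The integral of $r^{d-1}\,dr\,da$ over the family is therefore at most
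$$
\sum_i3|J_i|\cdot\frac{e|J_i|^d}{d}\le\frac{3e}{d\tau}\|u'\|_1 .
$$
Integrating over lines and directions gives (16).

Now split the set $\{(\delta f)^p>\tau|x-y|^{d+1}\}$ in two. On the part where $\delta f\le\Lambda$, apply (16) with $\tau\Lambda^{1-p}$ in place of $\tau$. On the part where $\delta f>\Lambda$, apply Chebyshev's inequality and (ii) with $q=1$. The total measure is at most $\tau^{-1}C^pp^{p-1}\beta^{p-1}\mathcal E_1(f)$, which proves (iii). ∎

## 6. Proof of Theorem 3

The upper bound follows from Theorem 2(i) and Lemma 5. The lower bounds come from two examples.

**The terms $1/(q-1)$ and $1/(p-q)$.** On $\mathbb R$, let $u(t)=\min\{1,(L+1-|t|)_+\}$ with $L\geq1$. Then $\int|u'|^q=2$. The quantity $\phi(r)=\|u(\cdot+r)-u\|_p^p$ satisfies
$$\phi(r)\ge(1-r)r^p\quad(0<r<1),\qquad \phi(r)\ge r-1\quad(1\le r\le2L).$$

Choose $\chi\in C_c^\infty(\mathbb R^{d-1};[0,1])$ with $\int\chi^p\ge\frac12\int\chi^q>0$, and let $f_R(x)=u(x_1)\chi(x'/R)$. If $d=1$, omit $\chi$. Then $\|f_R\|_{\rm BMO}\le1$, and $R^{1-d}\mathcal E_q(f_R)\to2K_{d,q}\int\chi^q$ as $R\to\infty$. By Fatou's lemma,
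$$
\liminf_{R\to\infty}R^{1-d}\int(\delta f_R)^p\,d\nu_q\ge\int\chi^p\int_{\mathbb R^d}\frac{\phi(|h_1|)}{|h|^{d+q}}\,dh=K_{d,q}\int\chi^p\int_0^\infty\frac{\phi(r)}{r^{1+q}}\,dr .
$$
Letting $L\to\infty$, we obtain in every dimension
$$
A_d(p,q)\ge\frac14\Big(\frac1{(p-q)(p-q+1)}+\frac1{q(q-1)}\Big)\ge\frac1{4p}\Big(\frac1{p-q}+\frac1{q-1}\Big).
$$

**The term $(p/\sqrt q)^{p-q}$.** Take $d=\lceil2q\rceil\le3q$ and $f(x)=\log_+(1/|x|)$. We first show that
$$
\|f\|_{\rm BMO}\le6/\sqrt d. \tag{17}
$$
Truncation does not increase the seminorm. By scaling, it therefore suffices to consider $\log|x|$ on a ball $B_1(z)$.

Let $X=z+U$ with $U$ uniform in $B_1$, and put $m=1+|z|^2$. Then
$$
\operatorname{Var}|X|\le\frac{\mathbb E(|X|^2-m)^2}{m}=\frac1m\Big(\frac{4|z|^2}{d+2}+\mathbb E(1-|U|^2)^2\Big)\le\frac4d .
$$
By rearrangement, $\mathbb E|X|^{-1}\le\mathbb E|U|^{-1}\le2$. Let $X'$ be an independent copy of $X$. The inequality $|\log a-\log a'|\le|a-a'|/\sqrt{aa'}$ and Cauchy–Schwarz give
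$$\mathbb E\big|\log|X|-\log|X'|\big|\le(2\operatorname{Var}|X|)^{1/2}\,\mathbb E|X|^{-1}\le6/\sqrt d.$$
This proves (17).

Next, $\mathcal E_q(f)\le|\mathbb S^{d-1}|\int_{B_1}|x|^{-q}\,dx\le2|\mathbb S^{d-1}||B_1|$. Counting only pairs with $|x|<e^{-\lambda}$ and $|x-y|>2$, we get, for all $\lambda>0$,
$$
\nu_q\{\delta f>\lambda\}\ge\frac{e^{-d\lambda}}{2^{q+1}q}\,\mathcal E_q(f). \tag{18}
$$
Integrate against $p\lambda^{p-1}\,d\lambda$ and use (17):
$$
A_d(p,q)\ge\frac{\Gamma(p+1)}{2^{q+1}q\,d^{p}}\Big(\frac{\sqrt d}6\Big)^{p-q}\ge C^{-p}\,p^p\,q^{-(p+q)/2}\ge C^{-p}\Big(\frac p{\sqrt q}\Big)^{p-q}.
$$
The two examples together give $\sup_dA_d(p,q)\ge C^{-p}\Psi$. ∎

In the last example one may take $\beta=72/\sqrt d$ in setting (A), and then $d\lambda\le125\sqrt q\,\lambda/\beta$. So (18) also shows that the dimension-free decay rate $\sqrt q$ in Theorem 1 is optimal up to an absolute factor.
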